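\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Massey's Theme Inverted:\\ Sharp Comparison of R\'enyi Entropies on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massey bounded the guessing entropy from below in terms of Shannon's entropy, and observed that no converse holds in general. We prove an optimal converse when the secret is a point of an arbitrary lattice observed in white Gaussian noise. It is a case of the following theorem: for $\frac12\le\alpha\le\beta\le\infty$, Arimoto's equivocation of order $\alpha$ under one noise is at most that of order $\beta$ under another, for every lattice, if and only if the differential R\'enyi entropies of the two noises are in the same order. As a consequence, the union bound never loses more than a factor $4/e$ in noise threshold. Likewise, the $L^1$ and $L^\infty$ mixing times of a flat torus agree up to a factor independent of the dimension, whose best value tends to $e$ at small error. This answers a question of Saloff-Coste, for which polylogarithmic factors were known. Finally, Massey's entropy--variance inequality holds on every lattice with no sublattice of determinant less than one.
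\end{abstract}

\begin{IEEEkeywords}
Arimoto's conditional entropy, cutoff rate, flatness factor, guessing entropy, lattices, logarithmic Sobolev inequality, Massey's inequality, mixing time, reverse Minkowski theorem, smoothing parameter.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{M}{assey} left two well-known inequalities on the entropy of a discrete random variable. The first~\cite{Massey88} states that an integer-valued $X$ of variance $\sigma^2$ satisfies
\begin{equation}\label{massey1}
H(X)<\tfrac12\log\bigl(2\pi e(\sigma^2+\tfrac1{12})\bigr).
\end{equation}
The second~\cite{Massey94} concerns the guessing entropy $G$, the least average number of trials needed to find $X$. Rioul~\cite{Rioul22} traced both to a comparison between discrete and differential entropies, and sharpened the second to
\begin{equation}\label{massey2}
G(X|Y)>\frac{e^{H(X|Y)}}{e}+\frac12 ,
\end{equation}
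where $Y$ is side information. (All logarithms in this paper are natural.) He obtained similar lower bounds in terms of Arimoto's conditional entropy $H_\alpha(X|Y)$~\cite{Arimoto} for every $\alpha>\frac12$. Upper bounds were known in terms of $H_{1/2}$~\cite{Arikan,Boztas}, and he asked for upper bounds at the other orders.

Without some structure there are none, since $G$ can be arbitrarily large while $H$ is arbitrarily small~\cite{Massey94}. The reason is that $H$ describes typical outcomes, whereas $G$ and $H_{1/2}$ can be dominated by rare ones. We consider the case where $X$ is a point of a lattice $\Lambda\subset\R^n$, with a flat prior, and $Y=X+Z_t$, where $Z_t$ is white Gaussian noise of variance $t$ per coordinate. Write $G(t)$, $H(t)$ and $H_\alpha(t)$ for the conditional quantities above. Our main result (Theorem~\ref{thm-main} below) is that, for $\frac12\le\alpha\le\beta\le\infty$, an inequality between the \emph{differential} R\'enyi entropies of two noises passes without loss to the \emph{discrete} equivocations:
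\begin{equation}\label{intro-main}
h_\alpha(Z_t)\le h_\beta(Z_{t'})\quad\Longleftrightarrow\quad H_\alpha(t)\le H_\beta(t')\ \text{ for every lattice }\Lambda .
\end{equation}
This runs against the usual monotonicity of $H_\alpha$ in $\alpha$. It yields a converse to~\eqref{massey2} in which the dimension does not appear (Theorem~\ref{thm-guess} below):
\begin{equation}\label{intro-guess}
\frac{e^{H(t)}}{e}+\frac12<G(t)\le\frac{e^{H(4t/e)}}{2}+\frac12 .
\end{equation}
The factor $4/e$ in the noise variance is optimal.

The conflict between typical and rare outcomes also underlies two basic questions about lattices. The first is how much noise makes $Z_t \bmod\Lambda$ nearly uniform. Applications need closeness in total variation or in relative entropy. The quantity used in practice is the $L^\infty$ distance $d_\infty(t)$, which Poisson's formula makes explicit. It defines the smoothing parameter of lattice cryptography~\cite{MR} and the flatness factor of wiretap coding~\cite{LLBS}. Saloff-Coste~\cite{SC} asked, in the language of Brownian motion, whether the weak and strong notions of mixing occur at comparable times. Dadush and Regev~\cite{DR} showed that on flat tori they do, up to a factor polylogarithmic in $n$, assuming the reverse Minkowski theorem later proved by Regev and Stephens-Davidowitz~\cite{RS}. For random lattices the ratio of the two times is known to be $e$~\cite{DDRT,LLB}. We show that no lattice does worse. If $D(t)$ is the relative entropy of $Z_t\bmod\Lambda$ with respect to the uniform law, then (Corollary~\ref{cor-main} below)
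\begin{equation}\label{intro-smooth}
\log\bigl(1+d_\infty(et)\bigr)\le D(t).
\end{equation}
Theorem~\ref{thm-smooth} gives the corresponding bound in terms of total variation.

The second question is how much is lost when the error probability of lattice decoding is estimated by the union bound. An inequality of Chung, Dadush, Liu and Peikert~\cite{CDLP} limits the loss to a factor $4$ in noise variance, or $6$~dB. For random lattices the loss is $4/e$, or $1.68$~dB, the classical gap between cutoff rate and capacity~\cite{Poltyrev}. Again no lattice does worse (Theorem~\ref{thm-dec} below).

The same method extends~\eqref{massey1} to lattices that have no product structure. If every sublattice of $\Lambda$ has determinant at least $1$, then any $\Lambda$-valued $X$ of variance $\sigma^2$ per coordinate satisfies (Theorem~\ref{thm-massey} below)
\begin{equation}\label{intro-massey}
H(X)<\frac n2\log\bigl(2\pi e(\sigma^2+\tfrac1{15})\bigr).
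\end{equation}

The closest analogue of~\eqref{intro-main} known to us is Samorodnitsky's inequality on the Boolean cube~\cite{Sam}, which bounds the weight enumerator of a binary code by its performance on the erasure channel. Its proof uses the coordinates of the cube, which have no counterpart on a general lattice. Our proof varies the order and the variance together, as in Gross's proof of hypercontractivity~\cite{Gross}. The new ingredient is a decomposition of each power $q\le2$ of the periodized Gaussian density into strongly log-concave pieces, each symmetric about a half-lattice point. This improves the logarithmic Sobolev inequality by exactly the amount required.

Section~\ref{sec-approach} develops this inequality and Section~\ref{sec-main} deduces~\eqref{intro-main}. Guessing is treated in Section~\ref{sec-guess}, smoothing and decoding in Section~\ref{sec-smooth}, and the entropy--variance inequality in Section~\ref{sec-massey}. Section~\ref{sec-conclusion} lists what remains open.

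\section{General Approach to Entropies on a Lattice}\label{sec-approach}

\subsection{A Gaussian Form of Massey's Equivalence}

Let $\Lambda\subset\R^n$ be a lattice of rank $n$, with dual $\Lambda^*$. The torus $\T=\R^n/\Lambda$ carries Lebesgue measure, of total mass $V=\det\Lambda$. The densities of $Z_t$ on $\R^n$ and of $\bar Z_t=Z_t\bmod\Lambda$ on $\T$ are
\begin{equation}\label{ft}
g_t(x)=\frac{e^{-|x|^2/2t}}{(2\pi t)^{n/2}},\qquad
f_t(x)=\sum_{\lambda\in\Lambda}g_t(x+\lambda)=\frac1V\sum_{\xi\in\Lambda^*}e^{-2\pi^2t|\xi|^2}\cos2\pi\langle\xi,x\rangle ,
\end{equation}
where the last equality is Poisson's formula. We also regard $f_t$ as a periodic function on $\R^n$. It is smooth, positive, even and maximal at $0$, and it solves $\partial_tf_t=\frac12\Delta f_t$.

Given $\bar Z_t=x$, the noise $Z_t$ is discrete: it takes the value $z\in x+\Lambda$ with probability $g_t(z)/f_t(x)$. Differentiating the first series in~\eqref{ft} gives
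\begin{equation}\label{hess}
\nabla\log f_t(x)=-\frac{\E[Z_t\,|\,\bar Z_t=x]}{t},\qquad
\nabla^2\log f_t(x)=\frac{\Cov(Z_t\,|\,\bar Z_t=x)}{t^2}-\frac{\Id}{t}\succeq-\frac{\Id}{t}.
\end{equation}

Under a flat prior, recovering $X\in\Lambda$ from $X+Z_t$ is the same problem as recovering $Z_t$ from $\bar Z_t$. We therefore define the equivocation of order $\alpha$ as Arimoto's conditional entropy
\begin{equation}\label{arimoto}
H_\alpha(t)\triangleq H_\alpha(Z_t|\bar Z_t)=\frac{\alpha}{1-\alpha}\log\int_\T\Bigl(\sum_{\lambda\in\Lambda}g_t(x+\lambda)^\alpha\Bigr)^{1/\alpha}\mathrm dx .
\end{equation}
It is nonincreasing in $\alpha$. The limiting cases are
\begin{equation}
H(t)=H_1(t)=\E\log\frac{f_t(Z_t)}{g_t(Z_t)},\qquad H_\infty(t)=-\log\bigl(1-P_e(t)\bigr),
\end{equation}
where $P_e(t)$ is the probability that $Z_t$ falls outside the Voronoi cell of $\Lambda$. The R\'enyi divergence of $\bar Z_t$ from the uniform law is
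\begin{equation}\label{Dq}
D_q(t)\triangleq\log V+\frac1{q-1}\log\int_\T f_t^q .
\end{equation}
It is nonnegative and nondecreasing in $q$, with limiting cases $D(t)=D_1(t)=\int_\T f_t\log(Vf_t)$ and $D_\infty(t)=\log(Vf_t(0))$. Finally, the differential R\'enyi entropy of the noise is
\begin{equation}\label{calpha}
h_\alpha(Z_t)=\frac1{1-\alpha}\log\int_{\R^n}g_t^\alpha=\frac n2\log(2\pi c_\alpha t),\qquad c_\alpha\triangleq\alpha^{\frac1{\alpha-1}} .
\end{equation}
Thus $c_{1/2}=4$, $c_1=e$, $c_2=2$, $c_\infty=1$, and $c_{1/\alpha}=\alpha c_\alpha$.

Massey's method~\cite{Massey88,Rioul22} turns a discrete entropy into a differential one by means of uniform noise. With Gaussian noise there is a correction term of the reciprocal order.

\begin{proposition}\label{prop-equiv}
For $0<\alpha<\infty$,
\begin{equation}\label{equiv}
H_\alpha(t)=h_\alpha(Z_t)-\log V+D_{1/\alpha}(t/\alpha).
\end{equation}
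Moreover, with $\Theta(s)\triangleq\sum_{\lambda\in\Lambda}e^{-|\lambda|^2/2s}$,
\begin{equation}\label{half}
D_2(t)=D_\infty(2t),\qquad H_{1/2}(t)=\log\Theta(4t).
\end{equation}
\end{proposition}

\begin{proof}
For $\alpha\ne1$, substitute $g_t^\alpha=(\int g_t^\alpha)\,g_{t/\alpha}$ in~\eqref{arimoto} and note that $\frac\alpha{1-\alpha}=\frac1{q-1}$ when $q=1/\alpha$. For $\alpha=1$, \eqref{equiv} follows directly from the definitions. Since $f_t$ is even, $\int_\T f_t^2=(f_t*f_t)(0)=f_{2t}(0)$, which is the first identity in~\eqref{half}. Then~\eqref{equiv} gives $H_{1/2}(t)=\log\bigl((8\pi t)^{n/2}f_{4t}(0)\bigr)=\log\Theta(4t)$.
\end{proof}

\subsection{Derivatives in the Variance and in the Order}

Let $p_{q,t}=f_t^q/\int_\T f_t^q$ be the escort density, and put
\begin{equation}
I_q(t)\triangleq\int_\T p_{q,t}\,|\nabla\log f_t|^2 .
\end{equation}
We write $D(\cdot\|\cdot)$ for the relative entropy between two densities.

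\begin{lemma}\label{lem-deriv}
For $q>0$ (and $q\neq1$ in the second formula),
\begin{equation}\label{deriv}
\partial_tD_q(t)=-\frac q2I_q(t),\qquad \partial_qD_q(t)=\frac{D(p_{q,t}\|f_t)}{(q-1)^2}.
\end{equation}
For $0<\alpha\le\infty$, $H_\alpha(t)$ is nondecreasing in $t$.
\end{lemma}

\begin{proof}
The heat equation and an integration by parts give $\partial_t\int f_t^q=-\frac{q(q-1)}2\int f_t^q|\nabla\log f_t|^2$ and $\partial_t\int f_t\log f_t=-\frac12I_1(t)$. This is the first formula. The second follows by differentiating~\eqref{Dq}, because $D(p_{q,t}\|f_t)=(q-1)\int p_{q,t}\log f_t-\log\int f_t^q$.

Integration by parts and~\eqref{hess} also give $qI_q(t)=-\int p_{q,t}\,\Delta\log f_t\le n/t$. Hence, by~\eqref{equiv} with $q=1/\alpha$, we have $H_\alpha'(t)=\frac n{2t}-\frac{q^2}2I_q(qt)\ge0$. For $\alpha=\infty$, $P_e(t)$ is nondecreasing because the Voronoi cell is convex and contains $0$.
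\end{proof}

Proving~\eqref{intro-main} thus amounts to bounding $D(p_{q,t}\|f_t)$ by the right multiple of $I_q(t)$.

\subsection{Inequalities of the Logarithmic Sobolev Type}

A density $e^{-\Psi}$ on $\R^n$, with $\Psi$ smooth, is \emph{$q$-strongly log-concave} if $\nabla^2\Psi\succeq q\,\Id$, where $q>0$. By the Brascamp--Lieb inequality~\cite{BL}, a random vector $W$ with such a density satisfies
\begin{equation}\label{BL}
q\Var v(W)\le\E|\nabla v(W)|^2
\end{equation}
for every bounded smooth $v$. Throughout, $N$ is a standard normal vector independent of all other variables. The next lemma is a known strong data processing inequality (see Klartag and Ordentlich~\cite{KO}), whose short proof we include.

\begin{lemma}\label{lem-sdpi}
Let $W$ have a $q$-strongly log-concave density, let $b$ be bounded with $\E\,b(W)=0$, and let $Y=W+\sqrt s\,N$ with $s>0$. Then
\begin{equation}
\E\bigl|\E[b(W)|Y]\bigr|^2\le\frac{\E|b(W)|^2}{1+qs}.
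\end{equation}
\end{lemma}

\begin{proof}
We may assume that $b$ is scalar. Put $u(Y)=\E[b(W)|Y]$ and $v(w)=\E\,u(w+\sqrt sN)$. Both are bounded, $v$ is smooth, and $\E\,v(W)=0$. Since $\sqrt s\,\nabla v(w)=\E[N\,u(w+\sqrt sN)]$, Bessel's inequality for the orthonormal family $1,N_1,\dots,N_n$ gives
\[
\E\,u(w+\sqrt sN)^2\ge v(w)^2+s|\nabla v(w)|^2 .
\]
Averaging over $W$ and using~\eqref{BL}, we get $\E\,u(Y)^2\ge(1+qs)\,\E\,v(W)^2$. Therefore
\[
\bigl(\E\,u(Y)^2\bigr)^2=\bigl(\E[b(W)v(W)]\bigr)^2\le\E\,b(W)^2\cdot\frac{\E\,u(Y)^2}{1+qs}.\qedhere
\]
\end{proof}

\begin{theorem}[Logarithmic Sobolev Inequality for Mixtures]\label{thm-lsi}
Let $W$ have density $\varphi g_1$, where $\varphi$ is smooth, lies between two positive constants and has bounded derivatives. Put $b=\nabla\log\varphi$, and let $q>0$, $q\ne1$. Suppose that there is a discrete random variable $K$ such that, for each of its values $k$,
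\begin{enumerate}
\item[(i)] the density of $W$ given $K=k$ is $q$-strongly log-concave;
\item[(ii)] $\E[b(W)\,|\,K=k]=0$.
\end{enumerate}
Then
\begin{equation}\label{lsi}
D(\varphi g_1\|g_1)\le\frac{q\log q-q+1}{2(q-1)^2}\;\E|b(W)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
For $0\le r\le1$ let $W_r=\sqrt r\,W+\sqrt{1-r}\,N$. Its density is $\varphi_rg_1$, where $\varphi_r(y)=\E\,\varphi(\sqrt r\,y+\sqrt{1-r}\,N)$. Differentiating under the expectation and using Bayes' rule,
\[
\nabla\log\varphi_r(y)=\sqrt r\;\E[b(W)\,|\,W_r=y].
\]
De Bruijn's identity for the Ornstein--Uhlenbeck semigroup~\cite[Ch.~5]{BGL} reads $\frac{\mathrm d}{\mathrm dr}D(\varphi_rg_1\|g_1)=\frac1{2r}\E|\nabla\log\varphi_r(W_r)|^2$. Since $\varphi_0=1$ and $\varphi_1=\varphi$, it follows that
\begin{equation}\label{debruijn}
D(\varphi g_1\|g_1)=\frac12\int_0^1\E\bigl|\E[b(W)|W_r]\bigr|^2\,\mathrm dr .
\end{equation}
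By Jensen's inequality, the integrand can only increase if we also condition on $K$. Given $K$, hypotheses (i) and (ii) allow us to apply Lemma~\ref{lem-sdpi} with $s=(1-r)/r$. Thus
\[
\E\bigl|\E[b(W)|W_r]\bigr|^2\le\E\bigl|\E[b(W)|W_r,K]\bigr|^2\le\frac r{r+q(1-r)}\,\E|b(W)|^2 .
\]
Finally, $\int_0^1\frac{r\,\mathrm dr}{r+q(1-r)}=\frac{q\log q-q+1}{(q-1)^2}$.
\end{proof}

Without (i) and (ii), Gross's inequality~\cite{Gross} gives~\eqref{lsi} with the larger constant $\frac12$. We now show that a lattice provides a suitable variable $K$.

\begin{theorem}\label{thm-key}
For every lattice, every $t>0$ and every $0<q\le2$,
\begin{equation}\label{key}
D(p_{q,t}\|f_t)\le\frac t2\,(q\log q-q+1)\,I_q(t).
\end{equation}
\end{theorem}

\begin{proof}
Both sides vanish for $q=1$, so let $q\neq1$. Replacing $\Lambda$ by $\Lambda/\sqrt t$, we may assume $t=1$ and drop the index $t$. Put $A=\int_\T f^q$ and $\varphi=f^{q-1}/A$. This function is smooth, positive and periodic, so it has the regularity required in Theorem~\ref{thm-lsi}. The periodization of $\varphi g$ is $\varphi f=p_q$. Hence $\varphi g$ is a probability density, and if $W$ has this density, then
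\begin{equation}\label{lift}
D(\varphi g\|g)=\int_\T p_q\log\varphi=D(p_q\|f),\qquad \E|b(W)|^2=(q-1)^2I_q ,
\end{equation}
where $b=\nabla\log\varphi=(q-1)\nabla\log f$.

Write $f^{q-1}=f\cdot f^{q-2}$ and expand the first factor:
\begin{equation}\label{mixture}
\varphi(z)g(z)=\frac1A\sum_{\lambda\in\Lambda}g(z)\,g(z-\lambda)\,f(z)^{q-2}.
\end{equation}
Let $(K,W)\in\Lambda\times\R^n$ have the joint density given by the terms of this sum. Given $K=\lambda$, the density of $W$ is proportional to $e^{-\Psi_\lambda}$, where
\[
\Psi_\lambda(z)=\tfrac12|z|^2+\tfrac12|z-\lambda|^2+(2-q)\log f(z).
\]
Since $q\le2$, \eqref{hess} gives $\nabla^2\Psi_\lambda\succeq2\,\Id-(2-q)\,\Id=q\,\Id$, which is (i). Since $f$ is even and periodic, $f(\lambda-z)=f(z)$. Therefore $\Psi_\lambda(\lambda-z)=\Psi_\lambda(z)$ and $b(\lambda-z)=-b(z)$, which gives (ii). Theorem~\ref{thm-lsi} and~\eqref{lift} now yield~\eqref{key}.
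\end{proof}

\begin{remark}
For $q=2$, \eqref{mixture} expresses $f^2$ as a mixture of Gaussians centered at half-lattice points. This is a case of Riemann's theta relations, which Regev and Stephens-Davidowitz~\cite{RSgauss} used to prove correlation inequalities on lattices.
\end{remark}

\section{Comparison of Entropies of Different Orders}\label{sec-main}

\begin{theorem}[Main Theorem]\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(a)] For every lattice and every $s>0$, the function $q\mapsto D_q(s/c_q)$ is nonincreasing on $(0,2]$.
\item[(b)] Let $n\ge1$, $\frac12\le\alpha\le\beta\le\infty$ and $t,t'>0$. Then $H_\alpha(t)\le H_\beta(t')$ for every lattice in $\R^n$ if and only if $h_\alpha(Z_t)\le h_\beta(Z_{t'})$, that is, $c_\alpha t\le c_\beta t'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $t(q)=s/c_q$. For $q\ne1$,
\[
\frac{t'(q)}{t(q)}=-\frac{\mathrm d}{\mathrm dq}\,\frac{\log q}{q-1}=\frac{q\log q-q+1}{q(q-1)^2}.
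\]
By Lemma~\ref{lem-deriv} and Theorem~\ref{thm-key}, with $t=t(q)$,
\[
\frac{\mathrm d}{\mathrm dq}D_q\bigl(t(q)\bigr)=\frac1{(q-1)^2}\Bigl(D(p_{q,t}\|f_t)-\frac t2(q\log q-q+1)I_q(t)\Bigr)\le0 .
\]
The function $D_q(t(q))$ is continuous at $q=1$, so it is nonincreasing on all of $(0,2]$.

(b) Since $\alpha c_\alpha=c_{1/\alpha}$, Proposition~\ref{prop-equiv} gives
\begin{equation}
H_\alpha(s/c_\alpha)=\frac n2\log(2\pi s)-\log V+D_{1/\alpha}(s/c_{1/\alpha}).
\end{equation}
By (a), this is nondecreasing in $\alpha\in[\frac12,\infty)$. As $\alpha\to\infty$ it tends to $H_\infty(s)$, by bounded convergence in~\eqref{arimoto}. If $c_\alpha t\le c_\beta t'$, take $s=c_\alpha t$. Then $H_\alpha(t)\le H_\beta(s/c_\beta)\le H_\beta(t')$, the last step by Lemma~\ref{lem-deriv}.

Conversely, let $\Lambda=a\Z^n$ and $a\to0$. By~\eqref{ft}, $0\le D_q\le D_\infty\to0$ at each fixed variance. Hence
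\begin{equation}\label{fine}
H_\alpha(t)=h_\alpha(Z_t)-n\log a+o(1).
\end{equation}
This also holds for $\alpha=\infty$, because $1-P_e(t)\sim a^ng_t(0)$. So the condition is necessary.
\end{proof}

The three cases below follow by combining the theorem with~\eqref{half}.

\begin{corollary}\label{cor-main}
For every lattice and every $t>0$,
\begin{align}
D_\infty(et)&\le D(t),\label{main-D}\\
\log\Theta(et)&\le H(t)\le-\log\bigl(1-P_e(et)\bigr).\label{main-H}
\end{align}
\end{corollary}

\begin{remark}
The inequality between the two outer terms of~\eqref{main-H} is that of Chung, Dadush, Liu and Peikert~\cite{CDLP}, and it is the first step in the proof of the reverse Minkowski theorem in~\cite{RS}. The new point is that Shannon's equivocation, at a variance $e$ times smaller, lies between them.
\end{remark}

\begin{remark}
Using Gross's inequality in place of Theorem~\ref{thm-lsi}, the same computation gives $D_q(qt)\le D(t)$ for $q\ge1$, hence $D_\infty(4t)\le D(t)$. This is enough for a dimension-free comparison of mixing times with a worse constant. For equivocations, however, it only gives $H_{1/2}(t)\le H(t)+\frac n2\log\frac4e$. The exact constant in~\eqref{key} is what removes the term proportional to $n$.
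\end{remark}

\begin{example}
For $\Lambda=\Z$ and $s=\frac1{2\pi}$, the values of $H_\alpha(s/c_\alpha)$ at $\alpha=\frac12,1,\infty$ are approximately $0.083$, $0.104$ and $0.236$.
\end{example}

\section{Application to Upper Bounds on Guessing}\label{sec-guess}

Given $\bar Z_t$, an optimal guesser tries the points of the coset in order of decreasing probability, that is, of increasing norm. Let $G_\rho(t)$ be the $\rho$th moment of the number of trials, and $G(t)=G_1(t)$. The lower bounds on $G_\rho$ in~\cite{Rioul22} hold for all orders $\alpha>\frac1{1+\rho}$. For $\rho\le1$ we obtain upper bounds in the same range of orders.

\begin{theorem}[Converse to Massey's Inequality]\label{thm-guess}
For every lattice and every $t>0$,
\begin{align}
G(t)&\le\frac12\exp H_\alpha\Bigl(\frac{4t}{c_\alpha}\Bigr)+\frac12 &&\text{for }\tfrac12\le\alpha\le\infty,\label{guess1}\\
G_\rho(t)&\le\exp\Bigl(\rho\,H_\alpha\Bigl(\frac{(1+\rho)^{1+1/\rho}\,t}{c_\alpha}\Bigr)\Bigr)&&\text{for }0<\rho\le1,\ \tfrac1{1+\rho}\le\alpha\le\infty.\label{guess2}
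\end{align}
The factor $4/c_\alpha$ in~\eqref{guess1} cannot be replaced by a smaller constant, even if the right-hand side is multiplied by $e^{o(n)}$.
\end{theorem}

\begin{proof}
We start from the bounds of Bozta\c s~\cite{Boztas} and Ar\i kan~\cite{Arikan}, which remain valid on countable alphabets. If $p_1\ge p_2\ge\cdots$ is a probability distribution, then
\[
\sum_k(2k-1)p_k=\sum_{j,k}\min(p_j,p_k)\le\Bigl(\sum_k\sqrt{p_k}\Bigr)^2,\qquad
\sum_kk^\rho p_k\le\Bigl(\sum_kp_k^{\frac1{1+\rho}}\Bigr)^{1+\rho},
\]
the second because $k\le\sum_j(p_j/p_k)^{1/(1+\rho)}$. Averaging over $\bar Z_t$ gives $2G(t)-1\le\exp H_{1/2}(t)$ and $G_\rho(t)\le\exp(\rho H_{1/(1+\rho)}(t))$. Theorem~\ref{thm-main} turns these into~\eqref{guess1} and~\eqref{guess2}, since $c_{1/(1+\rho)}=(1+\rho)^{1+1/\rho}$.

For optimality, let $n$ be even, $\Lambda=a\Z^n$ and $a\to0$. The number of trials is at least the number of points of $Z_t+\Lambda$ in the open ball of radius $|Z_t|$. By Fatou's lemma,
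\[
\liminf_{a\to0}a^nG(t)\ge\frac{\pi^{n/2}}{(n/2)!}\,\E|Z_t|^n=\frac12\binom n{n/2}(2\pi t)^{n/2}\ge\frac{(8\pi t)^{n/2}}{2(n+1)} .
\]
On the other hand, $a^n\exp H_\alpha(\kappa t)\to(2\pi c_\alpha\kappa t)^{n/2}$ by~\eqref{fine}. Letting $n\to\infty$ forces $c_\alpha\kappa\ge4$.
\end{proof}

\begin{example}
The case $\alpha=1$, together with~\eqref{massey2}, is~\eqref{intro-guess}. With the lower bounds of~\cite{Rioul22} for $\alpha=\frac23$ and $\alpha=2$, we also have
\begin{align}
\tfrac14e^{H_{2/3}(t)}&<G(t)-\tfrac12\le\tfrac12e^{H_{2/3}(32t/27)},\\
\tfrac49e^{H_2(t)}&<G(t)-\tfrac12\le\tfrac12e^{H_2(2t)}.
\end{align}
\end{example}

\section{Application to Smoothing and Decoding}\label{sec-smooth}

\subsection{From Probabilities to Entropies}

Let $d_p(t)$ be the $L^p$ norm of $Vf_t-1$ for the uniform probability on $\T$. It is nonincreasing in $t$ and nondecreasing in $p$. The total variation distance from uniformity is $d_1(t)/2$, and by~\eqref{ft} the flatness factor is
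\begin{equation}\label{flat}
d_\infty(t)=e^{D_\infty(t)}-1=\sum_{\xi\in\Lambda^*\setminus\{0\}}e^{-2\pi^2t|\xi|^2}.
\end{equation}
To use Corollary~\ref{cor-main}, we need to bound $D$ by $d_1$ and $H$ by $P_e$, with no dependence on $n$. We adapt Salez's varentropy argument~\cite{Salez}, starting from a standard form of the Gaussian Poincar\'e inequality.

\begin{lemma}\label{lem-hermite}
Let $u$ be smooth, with $u(N)$ and $\nabla u(N)$ square integrable. If $u$ is even, then $\Var u(N)\le\frac12\E|\nabla u(N)|^2$. If $u$ is odd, then
\begin{equation}\label{odd}
\E|\nabla u(N)|^2\ge3\,\E\,u(N)^2-2\,|\E\nabla u(N)|^2,
\end{equation}
with equality only if $u$ is a polynomial.
\end{lemma}

\begin{proof}
Let $a_k$ be the squared norm of the component of degree $k$ in the Hermite expansion of $u$. Then $\Var u(N)=\sum_{k\ge1}a_k$, $\E|\nabla u(N)|^2=\sum_kka_k$ and $a_1=|\E\nabla u(N)|^2$. Only even degrees occur if $u$ is even, and only odd degrees if $u$ is odd. Equality in~\eqref{odd} forces $a_k=0$ for $k>3$.
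\end{proof}

\begin{lemma}\label{lem-prob}
For every lattice, every $t>0$ and every $\gamma>1$,
\begin{equation}\label{prob}
D(\gamma t)\le\Bigl(1+\frac1{\log\gamma}\Bigr)\frac{d_1(t)}{2-d_1(t)},\qquad
H(t/\gamma)\le\Bigl(1+\frac1{\log\gamma}\Bigr)\Bigl(\frac1{(1-P_e(t))^2}-1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a random variable of finite variance. Put $\zeta=\max(1-e^{-\ell},0)\in[0,1)$ and $m=\E\,\zeta$. Then $\ell(1-\zeta)\le\zeta$ and $\Var\zeta\le m(1-m)$. Hence
\[
\E\,\ell\le m+\E[\ell\zeta]\le m+m\,\E\,\ell+\sqrt{m(1-m)\Var\ell},
\]
and so
\begin{equation}\label{varent}
\E\,\ell\le\delta+\sqrt{\delta\Var\ell}\qquad\text{whenever }\delta\ge\frac m{1-m}.
\end{equation}
We apply this to two even functions of $Z_s$.

First let $s\ge t$ and $\ell=\log(Vf_s(Z_s))$. Then $\E\,\ell=D(s)$ and $m=d_1(s)/2\le d_1(t)/2$, so we may take $\delta=d_1(t)/(2-d_1(t))$. By Lemmas~\ref{lem-hermite} and~\ref{lem-deriv}, $\Var\ell\le\frac s2I_1(s)=-sD'(s)$.

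Next let $s\le t$ and $\ell=\log(f_s(Z_s)/g_s(Z_s))\ge0$. Then $\E\,\ell=H(s)$, and $1-m$ is the mean of the sum of the squared posterior probabilities. Keeping only the largest of these and using Jensen's inequality, $1-m\ge(1-P_e(s))^2\ge(1-P_e(t))^2$. So we may take $\delta=(1-P_e(t))^{-2}-1$. By Lemma~\ref{lem-hermite} and~\eqref{hess},
\[
\Var\ell\le\frac s2\,\E\Bigl|\nabla\log f_s(Z_s)+\frac{Z_s}s\Bigr|^2=\frac s2\Bigl(\frac ns-I_1(s)\Bigr)=sH'(s).
\]

Put $F(w)=D(te^w)$ in the first case and $F(w)=H(te^{-w})$ in the second. In both cases $\delta>0$, $F$ is nonincreasing, and~\eqref{varent} gives $F\le\delta+\sqrt{-\delta F'}$ for $w\ge0$. If $F(\log\gamma)\le\delta$, there is nothing to prove. Otherwise $\bigl(\frac1{F-\delta}\bigr)'\ge\frac1\delta$ on $[0,\log\gamma]$, and integrating gives $F(\log\gamma)-\delta\le\delta/\log\gamma$.
\end{proof}

The optimality statements below rest on the following known property of random lattices (see~\cite{Poltyrev,LLB}).

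\begin{lemma}\label{lem-random}
Fix $t>0$. There are lattices $\Lambda_n\subset\R^n$ of determinant $1$ such that, as $n\to\infty$, $d_1(t)\to0$ if $2\pi et>1$, and $P_e(t)\to0$ if $2\pi et<1$.
\end{lemma}

\begin{proof}
This is proved in Appendix~\ref{app-random}.
\end{proof}

In the other direction, the constant terms of the two series in~\eqref{ft} show that every lattice of determinant $1$ satisfies
\begin{equation}\label{trivial}
1+d_\infty(s)\ge(2\pi s)^{-n/2},\qquad\Theta(s)\ge(2\pi s)^{n/2}.
\end{equation}

\subsection{Inequalities for the Flatness Factor and Mixing Times}

\begin{theorem}\label{thm-smooth}
For every lattice, every $t>0$ and every $\kappa>e$,
\begin{equation}\label{smooth}
\log\bigl(1+d_\infty(\kappa t)\bigr)\le\frac{\log\kappa}{\log\kappa-1}\cdot\frac{d_1(t)}{2-d_1(t)} .
\end{equation}
For every $0<\kappa<e$, there are $t>0$ and a sequence of lattices along which $d_1(t)\to0$ and $d_\infty(\kappa t)\to\infty$.
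\end{theorem}

\begin{proof}
By~\eqref{main-D}, the left-hand side of~\eqref{smooth} is at most $D(\kappa t/e)$. Apply Lemma~\ref{lem-prob} with $\gamma=\kappa/e$. If $\kappa<e$, choose $t$ with $\frac1e<2\pi t<\frac1\kappa$, and use Lemma~\ref{lem-random} and~\eqref{trivial}.
\end{proof}

The $L^p$ mixing time of Brownian motion on $\T$ is $\tau_p(\varepsilon)=\inf\{t:d_p(t)\le\varepsilon\}$, so that $\tau_1\le\tau_p\le\tau_\infty$. The smoothing parameter of~\cite{MR} is $\sqrt{2\pi\tau_\infty(\varepsilon)}$. The next corollary answers Saloff-Coste's question for flat tori~\cite{SC,DR}.

\begin{corollary}\label{cor-mix}
Let $C(\varepsilon)$ be the supremum of $\tau_\infty(\varepsilon)/\tau_1(\varepsilon)$ over all flat tori of all dimensions. Then
\begin{equation}
e\le C(\varepsilon)\le8\quad\text{for }0<\varepsilon\le\tfrac14,\qquad\text{and}\qquad\lim_{\varepsilon\to0}C(\varepsilon)=e .
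\end{equation}
\end{corollary}

\begin{proof}
The terms in~\eqref{flat} come in equal pairs, and $\sum a_i^k\le(\sum a_i)^k$ for $a_i\geq0$ and real $k\ge1$. Hence
\begin{equation}\label{submult}
d_\infty(ks)\le2\bigl(d_\infty(s)/2\bigr)^k .
\end{equation}
Let $\varepsilon\le\frac14$ and $t=\tau_1(\varepsilon)$. With $\kappa=e^{3/2}$, \eqref{smooth} and convexity give
\[
d_\infty(\kappa t)\le e^{12\varepsilon/7}-1\le4(e^{3/7}-1)\varepsilon<2.2\,\varepsilon .
\]
With $k=\frac74$, \eqref{submult} then gives $d_\infty(k\kappa t)\le2(1.1\,\varepsilon)^{7/4}\le\varepsilon$. Since $k\kappa<8$, we get $C(\varepsilon)\le8$.

More generally, fix $\kappa>e$ and $k>1$. By~\eqref{smooth} and~\eqref{submult}, $d_\infty(k\kappa t)\le M\varepsilon^k$, where $M$ depends only on $\kappa$ and $k$. So $C(\varepsilon)\le k\kappa$ for all small $\varepsilon$.

Finally, fix $t>\frac1{2\pi e}$. The lattices of Lemma~\ref{lem-random} have $\tau_1(\varepsilon)\le t$ for large $n$, while $2\pi\tau_\infty(\varepsilon)\ge(1+\varepsilon)^{-2/n}$ by~\eqref{trivial}. Hence $C(\varepsilon)\ge\frac1{2\pi t}$, and so $C(\varepsilon)\geq e$.
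\end{proof}

\subsection{Inequalities for the Union Bound}

The union--Bhattacharyya bound is $P_e(t)\le B(t)$, where $B(t)=\sum_{\lambda\ne0}e^{-|\lambda|^2/8t}=\Theta(4t)-1$. It has the following converse.

\begin{theorem}\label{thm-dec}
For every lattice, every $t>0$ and every $\kappa>4/e$,
\begin{equation}\label{dec}
\log\bigl(1+B(t)\bigr)\le\Bigl(1+\frac1{\log(e\kappa/4)}\Bigr)\Bigl(\frac1{(1-P_e(\kappa t))^2}-1\Bigr).
\end{equation}
For every $0<\kappa<4/e$, there are $t>0$ and a sequence of lattices along which $P_e(\kappa t)\to0$ and $B(t)\to\infty$.
\end{theorem}

\begin{proof}
By~\eqref{main-H}, the left-hand side of~\eqref{dec} is at most $H(4t/e)$. Apply Lemma~\ref{lem-prob} at variance $\kappa t$ with $\gamma=e\kappa/4$. If $\kappa<4/e$, choose $t$ with $\frac14<2\pi t<\frac1{e\kappa}$, and use Lemma~\ref{lem-random} and~\eqref{trivial}.
\end{proof}

\begin{example}
Take any sequence of lattices of determinant $1$ that attains Poltyrev's limit, meaning that $P_e(t)\to0$ whenever $2\pi et<1$. By~\eqref{dec}, $\Theta(s)\to1$ whenever $2\pi s<1$. By~\eqref{flat}, the dual lattices then have a vanishing flatness factor at every variance above $\frac1{2\pi}$. This is the best threshold that~\eqref{trivial} allows. Thus optimal decoding always implies optimal smoothing for the dual lattices, however the sequence was constructed.
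\end{example}

\section{Entropy--Variance Inequalities on Lattices}\label{sec-massey}

Following the terminology of~\cite{LRR}, call $\Lambda$ \emph{weakly stable} if each of its nonzero sublattices has determinant at least $1$ in its own span. Every integral lattice is weakly stable. Corollary~\ref{cor-main} reduces an upper bound on $\Theta$ to one on Shannon's equivocation, which can be studied through Fisher information.

\begin{theorem}\label{thm-stable}
If $\Lambda$ is weakly stable, then $H(t)\le\frac n4\log\bigl(1+(2\pi et)^2\bigr)$ for every $t>0$. Consequently, for every $r>0$,
\begin{equation}\label{revmink}
\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2/r^2}\le(1+r^4)^{n/4}.
\end{equation}
\end{theorem}

\begin{proof}
The first assertion is proved in Appendix~\ref{app-stable}. The second follows from~\eqref{main-H} with $2\pi et=r^2$.
\end{proof}

\begin{remark}
Regev and Stephens-Davidowitz~\cite{RS} bounded the sum in~\eqref{revmink} by $\frac32$ for $r\le r_0^{-1}$, by $(Cr_0r)^{n/2}$ for $r_0^{-1}<r<r_0$, and by $2r^n$ for $r\geq r_0$, where $r_0=10(\log n+2)$. The threshold for the first bound has since been brought to its optimal order $r_0\asymp\sqrt{\log n}$; see~\cite{LRR}. Inequality~\eqref{revmink} does not recover this threshold. Its interest lies at constant $r$. At $r=1$ it gives $(1.189\ldots)^n$, while the sum equals $(1.086\ldots)^n$ for $\Z^n$.
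\end{remark}

\begin{theorem}[Massey's Inequality on Lattices]\label{thm-massey}
Let $\Lambda$ be weakly stable. Let $X$ be a $\Lambda$-valued random vector with mean $\mu$ and $\sigma^2=\frac1n\E|X-\mu|^2<\infty$. Then
\begin{equation}\label{massey-lattice}
H(X)<\frac n2\log\bigl(2\pi e(\sigma^2+\tfrac1{15})\bigr).
\end{equation}
\end{theorem}

\begin{proof}
As in~\cite[Sec.~III]{Rioul22}, we apply Gibbs' inequality with a sampled Gaussian density. Let $s=\sigma^2+\frac1{15}$ and $x=\frac1{2\pi s}$. Since $f_s$ is maximal at $0$,
\[
H(X)\le\frac{n\sigma^2}{2s}+\log\sum_{\lambda\in\Lambda}e^{-|\lambda-\mu|^2/2s}\le\frac{n\sigma^2}{2s}+\log\Theta(s).
\]
By~\eqref{revmink} with $r^2=2\pi s$,
\[
\frac2nH(X)\le\log(2\pi es)-\frac{2\pi}{15}x+\frac12\log(1+x^2).
\]
Since $\frac5{12}<\frac{2\pi}{15}$, it suffices to check that $\frac56x-\log(1+x^2)\ge0$ for $x\ge0$. This function vanishes at $0$ and tends to infinity. Its only interior local minimum is at $x=(6+\sqrt{11})/5$, where its value exceeds $0.05$.
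\end{proof}

\begin{remark}
Taking $X$ constant shows that $\frac1{15}$ cannot be lowered below $\frac1{2\pi e}\approx\frac1{17.08}$. The hypothesis is also necessary if~\eqref{massey-lattice} is to hold on every sublattice $\Lambda'$, with $n$ replaced by its rank $k$. Indeed, a discrete Gaussian on $\Lambda'$ has entropy $\frac k2\log(2\pi e\sigma^2)-\log\det\Lambda'+o(1)$ as $\sigma\to\infty$.
\end{remark}

\begin{example}
Take $X$ uniform on the lattice points of a ball of radius $R$, with any center. Then $\sigma^2\le R^2/n$, so a weakly stable lattice has fewer than $\bigl(2\pi e(\frac{R^2}n+\frac1{15})\bigr)^{n/2}$ points in that ball.
\end{example}

\section{Conclusion}\label{sec-conclusion}

For a lattice in Gaussian noise, the equivocations of all orders $\alpha\ge\frac12$ control one another after a change of variance, and the exact change is read off the differential entropies of the noise. This gives sharp, dimension-free comparisons between guessing and entropy, between the union bound and the error probability, and between the flatness factor and total variation.

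Two questions are left open. The condition $\alpha\ge\frac12$ enters through the log-concavity of the pieces in~\eqref{mixture}. We do not know whether $H_\alpha(s/c_\alpha)\le H(s/e)$ persists for $\alpha<\frac12$, which would bound the guessing moments of order $\rho>1$ in the same way. Also, it is conjectured that $\Z^n$ maximizes the sum in~\eqref{revmink} among weakly stable lattices for every $r$ (see~\cite{RS}, and~\cite{Kominers} for unimodular lattices of rank at most $32$). Theorem~\ref{thm-stable} does not settle this conjecture.

\appendices

\section{Proof of Lemma~\ref{lem-random}}\label{app-random}

Siegel's mean value theorem~\cite{Siegel} states that for $n\ge2$ there is a probability measure on the lattices of determinant $1$ under which $\sum_{\lambda\ne0}F(\lambda)$ has mean $\int_{\R^n}F$, for every integrable $F\ge0$. For fixed $z$, the mean of $f_t(z)$ is therefore $g_t(z)+1$. By Jensen's inequality, the means of $D(t)$ and $H(t)$ are at most
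\[
\E\log\bigl(1+g_t(Z_t)\bigr)\qquad\text{and}\qquad\E\log\bigl(1+1/g_t(Z_t)\bigr),
\]
respectively. For $0<\eta<1$ we have $\log(1+x)\le x^\eta/\eta$. By~\eqref{calpha}, the two means are then at most
\[
\eta^{-1}(2\pi c_{1+\eta}t)^{-n\eta/2}\qquad\text{and}\qquad\eta^{-1}(2\pi c_{1-\eta}t)^{n\eta/2}.
\]
Fix $\eta$ small. Since $c_{1\pm\eta}\to e$ as $\eta\to0$, the first bound tends to $0$ if $2\pi et>1$, and the second does if $2\pi et<1$. Choose $\Lambda_n$ no worse than the mean, and use Pinsker's inequality $d_1\le\sqrt{2D}$ or the inequalities $P_e\le H_\infty\le H$.\qed

\section{Proof of Theorem~\ref{thm-stable}}\label{app-stable}

The reduction to interior extrema in Steps~1 and~2 follows the strategy of Shapira and Weiss~\cite{SW} and of Regev and Stephens-Davidowitz~\cite{RS}. Here the determinant is also allowed to vary, and the contradiction comes from the second derivative under dilation.

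For a lattice $\Gamma$ of rank $k$, let $H_\Gamma$ and $D_\Gamma$ be the quantities $H(1)$ and $D(1)$, computed in its span. Let $u(\Gamma)=\frac1k\log\det\Gamma$ be its slope, and let $u_*(\Gamma)$ be the least slope of a nonzero sublattice. The minimum exists because only finitely many sublattices have determinant below a given bound. Put
\[
\psi(u)=\tfrac14\log\bigl(1+(2\pi e)^2e^{-4u}\bigr),
\]
a decreasing function. We prove by induction on the rank $n$ of $\Gamma$ that
\begin{equation}\label{claim}
H_\Gamma\le n\,\psi\bigl(u_*(\Gamma)\bigr).
\end{equation}
The theorem follows by taking $\Gamma=\Lambda/\sqrt t$, for which $u_*(\Gamma)\ge-\frac12\log t$. For $n=1$, Step~1 is vacuous and the other steps apply unchanged.

\emph{Step 1: Splitting.} Suppose that $u_*(\Gamma)$ is attained by a sublattice $\Gamma'$ of rank less than $n$. By minimality, $\Gamma'$ is the intersection of $\Gamma$ with its span. The projection $\Gamma''$ of $\Gamma$ onto the orthogonal complement is a lattice. A sublattice of $\Gamma''$ with preimage $\Gamma_1\subset\Gamma$ has determinant $\det\Gamma_1/\det\Gamma'$. Hence $u_*(\Gamma'')\ge u_*(\Gamma)=u_*(\Gamma')$.

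Split the noise accordingly into independent parts, $Z=(Z',Z'')$. By the chain rule,
\[
H_\Gamma=H(Z''|\bar Z)+H(Z'|\bar Z,Z'')\le H_{\Gamma''}+H_{\Gamma'} .
\]
The inequality holds because $\bar Z$ determines $Z''\bmod\Gamma''$, and the pair $(\bar Z,Z'')$ determines $Z'\bmod\Gamma'$. So~\eqref{claim} follows from the induction hypothesis.

\emph{Step 2: An interior maximum.} It remains to treat the set $\mathcal S$ of lattices of rank $n$ with $u_*(\Gamma)=u(\Gamma)$. Put $w=\log(2\pi e)-2u(\Gamma)$ and $\chi(w)=\frac14\log(1+e^{-2w})$. By~\eqref{equiv}, $H_\Gamma=\frac n2w+D_\Gamma$, so that
\begin{equation}\label{Phi}
\Phi(\Gamma)\triangleq H_\Gamma-n\psi\bigl(u(\Gamma)\bigr)=D_\Gamma-n\chi(w).
\end{equation}
Suppose that the continuous function $\Phi$ is positive somewhere on $\mathcal S$.

The lattices of slope $0$ in $\mathcal S$ form a closed set and have no nonzero vector shorter than $1$. They therefore form a compact set $\mathcal S_0$, by Mahler's criterion, and $\mathcal S$ consists of the lattices $e^u\Gamma_0$ with $\Gamma_0\in\mathcal S_0$. As $u\to+\infty$, we have $\Phi\le H_\Gamma\le\log\Theta(4)\to0$ by~\eqref{half}. As $u\to-\infty$, we have $\Phi\le D_\Gamma\le D_\infty(1)\to0$ by~\eqref{flat}. Both limits are uniform on $\mathcal S_0$. Hence $\Phi$ attains a positive maximum on $\mathcal S$, at some lattice $\Gamma$.

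By Step~1, every sublattice of $\Gamma$ of lower rank has slope strictly greater than $u(\Gamma)$. By the finiteness noted above, these slopes exceed $u(\Gamma)$ by a fixed positive amount. A linear map close to the identity changes all slopes by a uniformly small amount. Hence $\Sigma^{-1/2}\Gamma\in\mathcal S$ for all symmetric $\Sigma$ near $\Id$.

Passing to $\Sigma^{-1/2}\Gamma$ is the same as keeping $\Gamma$ and giving the noise covariance $\Sigma$. Let $D(\Sigma)$ be the resulting divergence from uniformity. Then the smooth function
\begin{equation}\label{localmax}
\Sigma\longmapsto D(\Sigma)-n\chi\bigl(w+\tfrac1n\log\det\Sigma\bigr)
\end{equation}
has a local maximum at $\Id$.

\emph{Step 3: The first derivative.} Let $f=f_1$ be the periodized density for $\Gamma$. Put $b=\nabla\log f$, and let $J=\E[b(N)b(N)^{\mathsf T}]$ be the Fisher information matrix. With $j=1/(1+e^{2w})\in(0,1)$, we have
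\[
\chi'(w)=-j/2,\qquad\chi''(w)=j(1-j).
\]
When $\Sigma$ moves in a symmetric direction $A$, the derivative of the density is $\frac12\tr(A\nabla^2f)$. Integrating by parts, the derivative of $D(\Sigma)$ is $-\frac12\tr(AJ)$. Stationarity of~\eqref{localmax} gives $\tr(AJ)=j\tr A$ for every $A$, that is,
\begin{equation}\label{isotropy}
J=j\,\Id .
\end{equation}

\emph{Step 4: The second derivative.} Now take $\Sigma=t\,\Id$. By Lemma~\ref{lem-deriv}, $D'(1)=-\frac12\tr J$. The standard formula for the dissipation of Fisher information along the heat flow~\cite[Ch.~5]{BGL} gives $D''(1)=\frac12\E\|\nabla b(N)\|^2$, with the Frobenius norm. Writing $t=e^v$, the second-order condition for~\eqref{localmax} at $v=0$ is $D'(1)+D''(1)\le nj(1-j)$. By~\eqref{isotropy} this reads
\begin{equation}\label{upper}
\E\|\nabla b(N)\|^2\le3nj-2nj^2 .
\end{equation}

On the other hand, $\E\nabla b(N)=\int_\T f\,\nabla^2\log f=-J$. Each component of $b$ is odd and bounded, and is nonzero by~\eqref{isotropy}, so it is not a polynomial. Summing the strict form of~\eqref{odd} over the components gives
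\[
\E\|\nabla b(N)\|^2>3\tr J-2\|J\|^2=3nj-2nj^2 .
\]
This contradicts~\eqref{upper}. Hence $\Phi\le0$ on $\mathcal S$, which proves~\eqref{claim}.\qed

\begin{thebibliography}{99}
\bibitem{Massey88} J. L. Massey, ``On the entropy of integer-valued random variables,'' in \emph{Proc. Beijing Int. Workshop Inf. Theory}, 1988.
\bibitem{Massey94} J. L. Massey, ``Guessing and entropy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1994, p.~204.
\bibitem{Rioul22} O. Rioul, ``Variations on a theme by Massey,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022; arXiv:2102.04200.
\bibitem{Arimoto} S. Arimoto, ``Information measures and capacity of order $\alpha$ for discrete memoryless channels,'' in \emph{Topics in Information Theory}. North-Holland, 1977.
\bibitem{Arikan} E. Ar\i kan, ``An inequality on guessing and its application to sequential decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.
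\bibitem{Boztas} S. Bozta\c s, ``Comments on `An inequality on guessing and its application to sequential decoding','' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{MR} D. Micciancio and O. Regev, ``Worst-case to average-case reductions based on Gaussian measures,'' \emph{SIAM J. Comput.}, vol.~37, 2007.
\bibitem{LLBS} C. Ling, L. Luzzi, J.-C. Belfiore, and D. Stehl\'e, ``Semantically secure lattice codes for the Gaussian wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{SC} L. Saloff-Coste, ``Analysis on compact Lie groups of large dimension and on connected compact groups,'' \emph{Colloq. Math.}, vol.~118, 2010.
\bibitem{DR} D. Dadush and O. Regev, ``Towards strong reverse Minkowski-type inequalities for lattices,'' in \emph{Proc. FOCS}, 2016; arXiv:1606.06913.
\bibitem{RS} O. Regev and N. Stephens-Davidowitz, ``A reverse Minkowski theorem,'' \emph{Ann. of Math.}, vol.~199, 2024; arXiv:1611.05979.
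\bibitem{DDRT} T. Debris-Alazard, L. Ducas, N. Resch, and J.-P. Tillich, ``Smoothing codes and lattices: Systematic study and new bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{LLB} L. Luzzi, C. Ling, and M. R. Bloch, ``Optimal rate-limited secret key generation from Gaussian sources using lattices,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{CDLP} K.-M. Chung, D. Dadush, F.-H. Liu, and C. Peikert, ``On the lattice smoothing parameter problem,'' in \emph{Proc. IEEE Conf. Comput. Complexity}, 2013.
\bibitem{Poltyrev} G. Poltyrev, ``On coding without restrictions for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{Sam} A. Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{Gross} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol.~97, 1975.
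\bibitem{BL} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol.~22, 1976.
\bibitem{KO} B. Klartag and O. Ordentlich, ``The strong data processing inequality under the heat flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.
\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{RSgauss} O. Regev and N. Stephens-Davidowitz, ``An inequality for Gaussians on lattices,'' \emph{SIAM J. Discrete Math.}, vol.~31, 2017; arXiv:1502.04796.
\bibitem{Salez} J. Salez, ``Cutoff for non-negatively curved diffusion processes,'' arXiv preprint, 2025.
\bibitem{LRR} B. Letwin, V. Reis, and T. Rothvoss, ``Strongly log-concave measures and lattices,'' arXiv:2610.29238, 2026.
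\bibitem{Kominers} S. D. Kominers, ``A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank 32,'' arXiv:2606.01347, 2026.
\bibitem{Siegel} C. L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol.~46, 1945.
\bibitem{SW} U. Shapira and B. Weiss, ``Stable lattices and the diagonal group,'' \emph{J. Eur. Math. Soc.}, vol.~18, 2016.
\end{thebibliography}

\end{document}
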